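\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bq{{\mathbb Q}}
\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bk{{\Bbbk}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}

\title[Degree bounds for section rings]{A short proof of the degree bounds for section rings of $\bq$-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman, Ruhm, and Zhang bounded the degrees in a presentation of the section ring of an arbitrary $\bq$-divisor on $\bp^m$. We reprove their theorem using one pigeonhole inequality and a dimension count. The same argument handles Hirzebruch surfaces. Two further bounds in their paper are false as stated, and for these we give counterexamples and prove corrected versions.
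\end{abstract}

\maketitle

\section{Introduction}

A $\bq$-divisor $D$ on a smooth projective variety $X$ has a \textbf{section ring}
$R(X,D):=\bigoplus_{d\ge0}H^0(X,\lfloor dD\rfloor)$, and one would like to know in which degrees its generators and relations lie. The model for such results is Petri's theorem on canonical rings of curves. Voight--Zureick-Brown \cite{vzb} and Landesman--Ruhm--Zhang \cite{spin} proved analogues for stacky curves. O'Dorney \cite{odorney} treated all $\bq$-divisors on $\bp^1$, and Cerchia--Franklin--O'Dorney \cite{cfo} treated effective $\bq$-divisors in genus one.

In higher dimension, Landesman--Ruhm--Zhang \cite{lrz} extended O'Dorney's method to projective spaces $\bp^m$ and Hirzebruch surfaces $F_m$. In this paper we give a more direct proof of their bounds.

\subsection{Main Results and Outline}

Write $D=\sum_i\alpha_iD_i$, where the $D_i=V(f_i)$ are distinct prime divisors and $\alpha_i\in\bq$ has reduced denominator $k_i$. Zero coefficients are allowed. Put
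\[
\ell:=\lcm_h(k_h),\qquad \ell_i:=\lcm_{h\ne i}(k_h),\qquad \ell_{i,j}:=\lcm_{h\ne i,j}(k_h).
\]
Section~\ref{sec:notation} fixes notation and disposes of the trivial cases in which $\deg D$ is not positive. In Section~\ref{ssec:arbitrary} we prove the main theorem.

\begin{thm}[{\cite[Theorem 1.1.2]{lrz}}]\label{thm:main}
Let $D=\sum_{i=0}^n\alpha_iD_i$ be a $\bq$-divisor of positive degree on $\bp^m$, and let $a_i:=\deg D_i$. Assume that the $f_i$ include $m+1$ independent linear forms. Then $R(\bp^m,D)$ has a presentation with generators of degree at most $\omega:=\sum_{i=0}^n\ell_ia_i$ and relations of degree at most
\[
\max\left(2\omega,\ \omega+\frac{\max_i a_i}{\deg D}\right).
\]
\end{thm}

Any divisor meets the hypothesis on the $f_i$ once the missing coordinate hyperplanes are added with coefficient $0$. This increases $\omega$ by at most $(m+1)\ell$, which gives \cite[Corollary 1.1.4]{lrz}.

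Section~\ref{sec:hirz} runs the same proof on $F_m$. There we write $\deg D_i=(a_i,b_i)$ and $\deg D=(A,B)$, and we set
\[
h_i:=a_iB-b_iA,\qquad \Delta_{i,j}:=a_ib_j-a_jb_i.
\]
Let $T_=$, $T_+$, $T_-$ be the sets of $i$ for which $h_i$ is zero, positive, and negative.

\begin{thm}\label{thm:hirz}
Let $D=\sum_{i=1}^n\alpha_iD_i$ be a $\bq$-divisor on $F_m$ with $A,B\ge0$ not both zero. Assume that the $f_i$ include a system of four homogeneous coordinates. Put
\begin{align*}
\rho&:=\sum_{i\in T_=}\gcd(a_i,b_i)\,\ell_i+\sum_{i\in T_+,\,j\in T_-}\Delta_{i,j}\,\ell_{i,j},\\
\tau&:=\max\left(\max_{i\in T_=}\frac{a_i+b_i}{A+B},\ \max_{i\in T_+,\,j\in T_-}\frac{\Delta_{i,j}}{\min(h_i,|h_j|)}\right).
\end{align*}
Then $R(F_m,D)$ has a presentation with generators of degree at most $\rho$ and relations of degree at most $\max(2\rho,\rho+\tau)$.

In particular, number the $D_i$ so that $a_i/b_i\in[0,\infty]$ is nonincreasing, and put $\rho':=\ell\sum_{i\le j}a_ib_j$. Then the generators have degree at most $\rho'$ and the relations have degree at most $2\rho'$.
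\end{thm}

\begin{rem}
The last assertion is \cite[Theorem 1.1.5]{lrz}, with the numbering made explicit. The summand is printed there as $a_ib_i$. We take this to be a misprint, since it gives $\rho'=0$ when the $D_i$ are the four coordinate lines of $F_0$. The generator bound $\rho$ is that of \cite[Theorem 4.1.4]{lrz}. That theorem also asserts the relation bound $2\rho$, which is false by Example~\ref{ex:hirz}.
\end{rem}

For effective divisors on $\bp^m$, \cite[Theorem 1.1.1]{lrz} asserts the bounds $\max_ik_i$ for generators and $2\max_ik_i$ for relations. This is false for $m\ge2$ by Example~\ref{ex:effective}. In Section~\ref{ssec:effective}, which is not used elsewhere, we prove the following replacement.

\begin{thm}\label{thm:effective}
Let $D=\sum_i\alpha_iD_i$ be a $\bq$-divisor on $\bp^m$ with all $\alpha_i>0$, and put
\[
L:=\max_{p\in\bp^m}\ \lcm\{k_i: p\in D_i\}.
\]
Then $R(\bp^m,D)$ has a presentation with generators of degree at most $L$ and relations of degree at most $2L$. A generator of degree $L$ is always needed.
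\end{thm}

So the conclusion of \cite[Theorem 1.1.1]{lrz} holds exactly when $L=\max_ik_i$, for instance when $m=1$ or when $D$ has one component. Section~\ref{sec:questions} lists some questions.

\subsection{Comparison with Earlier Proofs}

The only earlier proof of Theorem~\ref{thm:main} that we know is in \cite[Section 3.2]{lrz}, and it follows \cite[Theorem 8]{odorney}. It factors a presentation through the semigroup ring of a rational cone, which splits the relations into two kernels. One kernel is bounded using a normal form for lattice points and a fundamental parallelepiped. The other is bounded using lattice points in translated cones. An exact sequence then combines the two bounds.

From those papers we keep the monomial basis, the elements $e_i$ and $e_{i,j}$, and the device of expanding $f_j$ in coordinates. Our generator bound is their argument in the language of divisors. The simplification is in the relations. We use no semigroup ring, no splitting of the kernel, and no lattice-point geometry. Instead, the inequality that bounds the generators is applied twice more, and the theorem follows by counting dimensions. Since no normal form is needed, the proof carries over to $F_m$, where the cone is not simplicial and the normal form is not unique.

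Several auxiliary ideas are also borrowed. Detecting relations through connectedness of factorizations, as in Section~\ref{sec:hirz}, is standard for semigroup rings \cite{bh}. Derksen \cite{derksen} bounds the relations of invariant rings in a similar spirit, by twice a degree that bounds the generators. Section~\ref{ssec:effective} adapts the classical proof that Veronese rings have quadratic relations, and uses a projective form of multivariate partial fractions \cite{leinartas}.

\section{Notation}\label{sec:notation}

We work over any field $\bk$. Let $S$ be the homogeneous coordinate ring of $X$. For $\bp^m$ this is $\bk[x_0,\dots,x_m]$. For $F_m$ it is $\bk[x_0,x_1,y_0,y_1]$, with variables of degrees $(1,0),(1,0),(0,1),(m,1)$. A bidegree is \emph{positive} if it is nonzero with nonnegative entries. We record the grading with a variable $u$ and write $R=R_D=\bigoplus_d u^dH^0(X,\lfloor dD\rfloor)$. Thus
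\begin{equation}\label{eq:forms}
S_{\deg\lfloor dD\rfloor}\xrightarrow{\ \sim\ }R_d,\qquad g\longmapsto u^dg\prod_if_i^{-\lfloor d\alpha_i\rfloor}.
\end{equation}

\begin{rem}
If $\deg D$ is negative, or has a negative entry, then $R=\bk$. If $\deg D=0$, then $R$ is a polynomial ring on one generator of degree $\ell$. In that case $\ell_i\alpha_i\deg D_i$ is integral, so $\ell$ divides $\ell_ia_i$ on $\bp^m$ and $\ell_i\gcd(a_i,b_i)$ on $F_m$. Hence the generator bounds still hold. From now on $\deg D$ is positive.
\end{rem}

\subsubsection*{Zero divisors of sections}
For $0\ne s=u^dg\in R_d$, put $Z(s):=\dv g+dD$. This is an effective $\bq$-divisor of degree $d\deg D$. By the definition of $R$,
\[
Z(st)=Z(s)+Z(t),\qquad\text{and}\qquad t\text{ divides }s\text{ in }R\iff Z(t)\le Z(s).
\]

\subsubsection*{Monomials}
In Theorems~\ref{thm:main} and~\ref{thm:hirz} we choose coordinates so that the variables of $S$ are among the $f_i$. A \textbf{monomial} is an element of $R$ of the form $u^d\prod_if_i^{c_i}$ with $c_i\in\bz$. A monomial $s$ is \textbf{standard} if $Z(s)$ has coefficient less than $1$ along every $D_j$ that is not a coordinate divisor. Under \eqref{eq:forms}, the standard monomials correspond to the ordinary monomials of $S$. They therefore form a basis of $R$.

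\subsubsection*{Relations}
Suppose that $R$ is generated in degrees at most $\gamma$, and fix $d>2\gamma$. Let $Q$ be the graded algebra with the same generators, subject only to the relations of degree less than $d$. No new relation is needed in degree $d$ exactly when the surjection $Q_d\to R_d$ is injective.

We identify $Q_c$ with $R_c$ for $c<d$ and write $*$ for multiplication in $Q$. Thus $s*t=st$ whenever $\deg s+\deg t<d$. In a product of generators of total degree $d$, the shortest initial segment of degree greater than $\gamma$ has degree at most $2\gamma<d$. Hence
\begin{equation}\label{eq:split}
Q_d=\sum_{\gamma<c<d}R_c*R_{d-c}.
\end{equation}

\section{Section Rings of Projective Space}

\subsection{Arbitrary Divisors}\label{ssec:arbitrary}

\subsubsection*{Idea of Proof}
Every monomial of large degree is divisible by one of $n+1$ fixed monomials $e_i$. This bounds the generators, and it gives each monomial a preferred lift to $Q$. In somewhat larger degree, all the terms of a basic linear relation among monomials are divisible by the same $e_i$, so the lifts satisfy that relation too.

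\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta:=\deg D$. The monomial
\[
e_i:=u^{\ell_ia_i}\prod_{j\ne i}\bigl(f_i^{a_j}/f_j^{a_i}\bigr)^{\ell_i\alpha_j}
\]
has degree $\ell_ia_i$ and satisfies $Z(e_i)=\ell_i\delta D_i$. The degrees of the divisors $Z(e_i)$ add up to $\omega\delta$. So, for every effective $\bq$-divisor $E=\sum_iz_iD_i$, the pigeonhole principle gives
\begin{equation}\label{eq:pigeon}
\deg E\ge\omega\delta\quad\Longrightarrow\quad E\ge Z(e_i)\text{ for some }i.
\end{equation}
In particular, every monomial of degree at least $\omega$ is divisible by some $e_i$. Hence the monomials of degree at most $\omega$ generate $R$.

Now fix $d>\max(2\omega,\ \omega+\max_ia_i/\delta)$, and form $Q$ with $\gamma=\omega$. We show that $\dim Q_d\le\dim R_d$.

\smallskip\noindent\emph{Step 1: Lifting monomials.}
For a monomial $s$ of degree $d$, choose $e_i$ dividing $s$ and put
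\[
[s]:=e_i*(s/e_i)\in Q_d.
\]
This does not depend on the choice. Indeed, if $e_j$ also divides $s$ and $j\neq i$, then $e_ie_j$ divides $s$, because $Z(e_i)$ and $Z(e_j)$ have no common component. Both choices then give $e_i*e_j*\bigl(s/(e_ie_j)\bigr)$.

\smallskip\noindent\emph{Step 2: The lifts span $Q_d$.}
By \eqref{eq:split}, $Q_d$ is spanned by products $s*t$ of monomials with $\omega<\deg s<d$. Some $e_i$ divides $s$ by \eqref{eq:pigeon}, and then
\[
s*t=e_i*(s/e_i)*t=e_i*(st/e_i)=[st].
\]

\smallskip\noindent\emph{Step 3: The lifts of standard monomials span $Q_d$.}
Let $s$ be a nonstandard monomial of degree $d$, so that $Z(s)\ge D_j$ for some noncoordinate $D_j$. The divisor $Z(s)-D_j$ has degree $d\delta-a_j\ge\omega\delta$. By \eqref{eq:pigeon},
\begin{equation}\label{eq:room}
Z(s)-D_j\ge Z(e_i)\quad\text{for some }i.
\end{equation}
Expand $f_j=\sum_\mu c_\mu\mu$ in the ordinary monomials $\mu$ of $S$, and put $s_\mu:=s\mu/f_j$. Then $s=\sum_\mu c_\mu s_\mu$. Since $Z(s_\mu)\ge Z(s)-D_j$, every $s_\mu$ is a monomial divisible by this same $e_i$. Therefore
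\[
[s]=e_i*(s/e_i)=\sum_\mu c_\mu\,e_i*(s_\mu/e_i)=\sum_\mu c_\mu[s_\mu].
\]
Passing from $Z(s)$ to $Z(s_\mu)$ lowers the sum of the noncoordinate coefficients by $1$. After finitely many repetitions, only standard monomials remain.

\smallskip
There are exactly $\dim R_d$ standard monomials of degree $d$. Hence $Q_d\to R_d$ is bijective, and no relation is needed in degree $d$.
\end{proof}

\subsection{Effective Divisors}\label{ssec:effective}

We begin with a bound that ignores how the components meet.

\begin{lem}\label{lem:veronese}
If $D\ge0$ is a $\bq$-divisor on $\bp^m$, then $R_D$ has a presentation with generators of degree at most $\ell$ and relations of degree at most $2\ell$.
\end{lem}

\begin{proof}
By \eqref{eq:forms}, each $R_c$ is the space of forms of some nonnegative degree. As $\ell D$ is integral, multiplication by $R_\ell$ is ordinary multiplication by forms of degree $N:=\ell\deg D$. So $R_{\ell+c}=R_\ell R_c$, which bounds the generators.

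Fix $d>2\ell$. By \eqref{eq:split}, $Q_d=R_\ell*R_{d-\ell}$. This is spanned by the elements $\nu*(\mu/\nu)$, where $\nu\mid\mu$ are ordinary monomials of degrees $N$ and $\deg\lfloor dD\rfloor\ge2N$. It suffices to show that such an element depends only on $\mu$. Any two choices of $\nu$ divide a common monomial $\pi\mid\mu$ of degree $2N$. Viewing $\pi$ in $R_{2\ell}$, both choices give $\nu*(\pi/\nu)*(\mu/\pi)=\pi*(\mu/\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
For a divisor $P$ with integer coefficients and $0\le P\le cD$, put $U_c(P):=u^cH^0(\bp^m,P)\subseteq R_c$. Then $U_b(P)U_c(P')=U_{b+c}(P+P')$. Call $P$ \emph{concurrent} if it is zero or its components have a common point. We use two facts.

(a) Suppose $P$ is concurrent and $c>L$. Let $\lambda\le L$ be the least common multiple of the $k_i$ over the components of $P$. Then $P_1:=\min(P,\lambda D)$ has integer coefficients and the same support as $P$, and
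\[
U_c(P)=U_\lambda(P_1)\,U_{c-\lambda}(P-P_1).
\]

(b) Suppose $P$ is not concurrent. With $D_i,D_j$ running over its components, the sequence
\[
\bigoplus_{i<j}U_c(P-D_i-D_j)\longrightarrow\bigoplus_iU_c(P-D_i)\longrightarrow U_c(P)\longrightarrow0
\]
is exact. Indeed, these $f_i$ have no common zero, so their Koszul complex of sheaves is exact. After twisting by $P$, its terms are sums of line bundles of nonnegative degree. These have no higher cohomology, so the complex of global sections is exact as well.

\smallskip\noindent\emph{Generators.}
By (b), $R_c$ is a sum of spaces $U_c(P)$ with $P$ concurrent. By (a), no generator is needed in degree $c>L$.

Now let $p$ attain the maximum defining $L$. If $0<c<L$, then $c\alpha_i\notin\bz$ for some $D_i$ through $p$, so $D_i$ occurs in $Z(s)$ for all nonzero $s\in R_c$. Since $L\alpha_i\in\bz$, the elements of $R_cR_{L-c}$ correspond under \eqref{eq:forms} to multiples of $f_i$. All these forms vanish at $p$, so they do not span $R_L$.

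\smallskip\noindent\emph{Relations.}
Fix $d>2L$. For $0\le P\le dD$, let $W(P)\subseteq Q_d$ be the sum of the spaces $U_b(P')*U_c(P'')$ with $b,c>0$, $b+c=d$, and $P'+P''\le P$. It maps onto $U_d(P)$ by (a) and (b). Since $W(\lfloor dD\rfloor)=Q_d$, it suffices to prove that $W(P)\to U_d(P)$ is injective. We use induction on $\deg P$.

If $P$ is concurrent, let $D'$ be the part of $D$ supported on $P$. By Lemma~\ref{lem:veronese}, $R_{D'}$ is presented in degrees less than $d$, so the inclusion $R_{D'}\to R$ lifts to $Q$. The image of the lift contains $W(P)$ and injects into $R$.

If $P$ is not concurrent, we claim that $W(P)=\sum_iW(P-D_i)$. Only the summands $U_b(P')*U_c(P'')$ with $P'+P''=P$ need attention. If $P'$ or $P''$ is not concurrent, apply (b) to that factor. Otherwise, use (a) to split off from each factor a piece of degree at most $L$ with the same support, taking the whole factor if its degree is at most $L$. The product of the two pieces has degree at most $2L<d$ and has the support of $P$. After regrouping we are in the previous case, which proves the claim.

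By induction, the maps $W(P-D_i)\to U_d(P-D_i)$ have inverses, and these agree on the spaces $U_d(P-D_i-D_j)$. By (b) and the claim, they glue to a surjection $U_d(P)\to W(P)$. Comparing dimensions completes the induction.
\end{proof}

\begin{example}\label{ex:effective}
Let $D=\frac12V(x_0)+\frac13V(x_1)$ on $\bp^m$ with $m\ge2$. The two hyperplanes meet, so a generator of degree $L=6$ is needed, although $\max_ik_i=3$. The proof in \cite[Section 3.1]{lrz} uses the equality $R_{D'+\alpha H}=R_{D'}+R_{\alpha H}$, which fails when $H$ meets the support of $D'$.
\end{example}

\section{Section Rings of Hirzebruch Surfaces}\label{sec:hirz}

To repeat the proof of Theorem~\ref{thm:main} on $F_m$, we first need the analogues of the $e_i$.

\begin{lem}\label{lem:rays}
In the setting of Theorem~\ref{thm:hirz}, there are monomials $e_\nu$, of positive degrees $w_\nu$ with $\sum_\nu w_\nu=\rho$, such that:
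\begin{enumerate}
\item for every monomial $s$, the divisor $Z(s)$ is a nonnegative linear combination of the $Z(e_\nu)$;
\item every nonzero coefficient of $Z(e_\nu)$ is at least $w_\nu/\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ run over the indices $i\in T_=$ and the pairs $(i,j)\in T_+\times T_-$. Put
\begin{align*}
w_i&:=\gcd(a_i,b_i)\,\ell_i, & E_i&:=w_i\frac{A+B}{a_i+b_i}D_i,\\
w_{i,j}&:=\Delta_{i,j}\,\ell_{i,j}, & E_{i,j}&:=\ell_{i,j}\bigl(|h_j|D_i+h_iD_j\bigr).
\end{align*}
Then $\deg E_\nu=w_\nu(A,B)$. For pairs this is the identity
\[
-h_j(a_i,b_i)+h_i(a_j,b_j)=\Delta_{i,j}(A,B),
\]
which also shows that $\Delta_{i,j}>0$.

Write $E_\nu-w_\nu D=\sum_kc_kD_k$, a divisor of degree $(0,0)$. We check that the $c_k$ are integers. If $\nu=i$, the $c_k$ with $k\ne i$ are multiples of $g:=\gcd(a_i,b_i)$. So $c_i(a_i,b_i)\in g\bz^2$, and $c_i\in\bz$. If $\nu=(i,j)$, the $c_k$ with $k\ne i,j$ are multiples of $\Delta_{i,j}$. So $c_i(a_i,b_i)+c_j(a_j,b_j)\in\Delta_{i,j}\bz^2$, and $c_i,c_j\in\bz$ by Cramer's rule. Thus $e_\nu:=u^{w_\nu}\prod_kf_k^{c_k}$ is a monomial with $Z(e_\nu)=E_\nu$.

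Part (2) holds by the definition of $\tau$. For (1), write $Z(s)=\sum_iz_iD_i$. Its degree is proportional to $(A,B)$, so $\sum_{T_+}z_ih_i=\sum_{T_-}z_j|h_j|$. Calling this number $H$, we have
\[
Z(s)=\sum_{i\in T_=}z_iD_i+\sum_{i\in T_+,\,j\in T_-}\frac{z_iz_j}{H}\bigl(|h_j|D_i+h_iD_j\bigr),
\]
where the second sum is omitted if $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hirz}]
For a monomial $s$, let $\Pi(s)$ be the set of real vectors $r=(r_\nu)$ with $r_\nu\ge0$ and $Z(s)=\sum_\nu r_\nu Z(e_\nu)$. It is convex, and it is nonempty by Lemma~\ref{lem:rays}(1). Each $r\in\Pi(s)$ satisfies $\sum_\nu r_\nu w_\nu=\deg s$. If $\deg s\ge\rho$, then some $r_\nu\ge1$, and so $e_\nu$ divides $s$. This bounds the generators.

Fix $d>\max(2\rho,\rho+\tau)$, and follow the three steps in the proof of Theorem~\ref{thm:main}.

For Step 1, we must show that $e_\nu*(s/e_\nu)$ is the same for all $e_\nu$ dividing $s$. The finitely many closed sets $\Pi_\nu:=\{r\in\Pi(s):r_\nu\ge1\}$ cover $\Pi(s)$. The set $\Pi_\nu$ is nonempty exactly when $e_\nu$ divides $s$, in which case it is a translate of $\Pi(s/e_\nu)$. If $\Pi_\nu$ meets $\Pi_{\nu'}$ with $\nu\ne\nu'$, then $e_\nu e_{\nu'}$ divides $s$, and the two lifts agree as before. Since $\Pi(s)$ is connected, all the lifts agree.

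Step 2 is unchanged, with $\rho$ in place of $\omega$.

For Step 3, only \eqref{eq:room} needs a new proof. Suppose $D_j$ has coefficient $z\ge1$ in $Z(s)$, and take $r\in\Pi(s)$. Put $r'_\nu:=r_\nu/z$ if $D_j$ occurs in $Z(e_\nu)$, and $r'_\nu:=0$ otherwise. Then $0\le r'_\nu\le r_\nu$, and $D_j$ has coefficient $1$ in $\sum_\nu r'_\nu Z(e_\nu)$. Lemma~\ref{lem:rays}(2) gives $\sum_\nu r'_\nu w_\nu\le\tau$, so $\sum_\nu(r_\nu-r'_\nu)w_\nu\ge d-\tau\ge\rho$. Hence some $r_\nu-r'_\nu\ge1$, and $Z(s)-D_j\ge Z(e_\nu)$. This bounds the relations.

It remains to see that $\rho,\tau\le\rho'$. The vector $\ell(A,B)$ is integral. So $\ell|h_i|\ge1$ for $i\notin T_=$, and $\ell(A+B)\ge(a_i+b_i)/\gcd(a_i,b_i)$ for $i\in T_=$. Thus both $\rho$ and $\tau$ are at most
\[
\ell\Bigl(\sum_{i\in T_=}\gcd(a_i,b_i)+\sum_{i\in T_+,\,j\in T_-}\Delta_{i,j}\Bigr).
\]
If $A,B>0$, this is at most $\rho'$, because $\gcd(a_i,b_i)\le a_ib_i$ on $T_=$, $\Delta_{i,j}\le a_ib_j$, and $T_+$ precedes $T_-$. If $B=0$, it equals $\ell\sum_{b_i=0}a_i$. This is again at most $\rho'$, since these indices precede an index $j$ with $b_j=1$. The case $A=0$ is symmetric.
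\end{proof}

We finish by showing that the term $\rho+\tau$ cannot be dropped. The construction starts from a variant of \cite[Example 7]{odorney}.

\begin{example}\label{ex:hirz}
On $\bp^1$, take
\[
D':=\tfrac2{11}V(x_0)+\tfrac6{13}V(x_1)-\tfrac9{14}V(x_0+x_1),\qquad \deg D'=\tfrac1{2002}.
\]
The monomials $e_0,e_1,e_2$ of Section~\ref{ssec:arbitrary} have degrees $182,154,143$, and $Z(e_i)=D_i/k_i$. So every monomial is uniquely of the form $e_0^pe_1^qe_2^r$, and it is standard when $r<14$. Let $C:=\bk[t_0,t_1,t_2]$ with $\deg t_i=\deg e_i$. The map $C\to R_{D'}$ given by $t_i\mapsto e_i$ is then bijective in degrees less than $2002$. In degree $2002$ we have $e_0^{11}+e_1^{13}=e_2^{14}$.

On $F_0=\bp^1\times\bp^1$, let $D$ be the pullback of $D'$ plus $V(y_0)+0\cdot V(y_1)$. Here $T_=$ is empty, $T_+$ indexes the three fibers, and $T_-$ indexes the other two lines. Thus
\[
\rho=2(182+154+143)=958,\qquad (R_D)_d=(R_{D'})_d\otimes\bk[y_0,y_1]_d.
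\]
Suppose $R_D$ had a presentation with all relations in degrees less than $2002$. Then the inverse bijections in those degrees would extend to a ring homomorphism $R_D\to C[y_0,y_1]$ sending $e_i\otimes y_0^{\deg e_i}$ to $t_iy_0^{\deg e_i}$. This would force $t_0^{11}+t_1^{13}=t_2^{14}$ in $C$, which is absurd. So every presentation has a relation of degree at least $2002$, whereas $2\rho=1916$.
\end{example}

\section{Further Questions}\label{sec:questions}

Theorem~\ref{thm:effective} gives the exact top degree of a minimal generator, but only an upper bound for the relations. For example, $\frac1kV(x_0)$ has a polynomial section ring.

\begin{question}
For which effective $\bq$-divisors on $\bp^m$ is a relation of degree $2L$ needed?
\end{question}

Landesman, Ruhm, and Zhang ask for bounds on all rational surfaces \cite[Section 5]{lrz}. Our dimension count relies on $S$ being a polynomial ring.

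\begin{question}
For a rational surface with finitely generated Cox ring, what explicit bounds result from applying Step 3 to the relations of the Cox ring as well?
\end{question}

\end{document}
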